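# The mean square of the error term for $L$-functions of degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Tanigawa and Zhai extended Tong's mean square formula to Dirichlet series with a functional equation, subject to a mean value hypothesis. In degree three this hypothesis lies just beyond what the functional equation provides. We prove the formula without it, with a logarithmic saving, for every Euler product of degree three satisfying a weak Mertens-type bound. This includes all automorphic $L$-functions of degree three. We also show that the formula is false without an Euler product.

## 1. Introduction and main results

Let $E(y)$ be the error term in the summatory function of the coefficients of an $L$-function of degree $d$. Voronoï's formula suggests that $\int_1^T|E(y)|^2dy$ is asymptotic to a constant multiple of $T^{2-1/d}$. Cramér confirmed this for $\zeta^2(s)$, and Tong [To] for $\zeta^3(s)$. See [Zh] for a recent survey. Degree three is the first case in which the functional equation alone does not settle the question, and it is our main subject.

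### 1.1. A class of Euler products

Write $s=\sigma+it$. Let $\mathcal L(s)=\sum a(n)n^{-s}$ converge absolutely for $\sigma>1$, and put $\overline{\mathcal L}(s)=\overline{\mathcal L(\bar s)}$. We use the following conditions.

**I. Analytic continuation.** $P(s)\mathcal L(s)$ is entire of finite order for some polynomial $P$ whose zeros lie on $\sigma=1$.

**II. Functional equation.** We have $\mathcal L(s)=\chi(s)\overline{\mathcal L}(1-s)$, where
$$\chi(s)=\omega Q^{1-2s}\prod_{j}\frac{\Gamma(\alpha_j(1-s)+\bar\beta_j)}{\Gamma(\alpha_js+\beta_j)},\qquad |\omega|=1,\quad Q,\alpha_j>0,\quad \operatorname{Re}\beta_j>-\frac{\alpha_j}2 .$$
The degree is $d=2\sum\alpha_j$ and the conductor is $q=(2\pi)^dQ^2\prod\alpha_j^{2\alpha_j}$.

**III. Euler product.** For $\sigma>1$ and $x\ge2$,
$$\mathcal L(s)=\exp\Big(\sum_{n\ge2}\frac{\lambda(n)\Lambda(n)}{n^s\log n}\Big),\qquad \sum_{n\le x}\frac{|\lambda(n)|^2\Lambda(n)}n\ll\log x .$$

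We say that **III\*** holds if, in addition, $\sum_{n\le x}|\lambda(n)|^2\Lambda(n)\ll x$.

The coefficients may be complex, and no Ramanujan bound is assumed. Let $E(y)$ be $\sum_{n\le y}a(n)$ minus the sum of the residues of $\mathcal L(s)y^s/s$. Put
$$C_{\mathcal L}=\frac{q^{1/d}}{2\pi^2(2d-1)}\sum_{n=1}^\infty\frac{|a(n)|^2}{n^{1+1/d}}.$$

For $d\ge3$, the functional equation and a mean square bound for $a(n)$ give
$$\int_1^T|E(y)|^2dy\ll T^{3-4/d+\varepsilon}\tag{1.1}$$
(Chandrasekharan and Narasimhan [CN], de Roton [Ro]). Cao, Tanigawa and Zhai [CTZ, Theorem 1] treat real coefficients with $a(n)\ll n^{1/2-1/(2d)+\varepsilon}$ and $\sum_{n\le x}a(n)^2\ll x^{1+\varepsilon}$. They obtain an asymptotic formula with a power saving, provided that
$$\int_0^T|\mathcal L(\sigma^*+it)|^2dt\ll T^{1+\varepsilon}\quad\text{for some }\ \frac12\le\sigma^*<\frac{d+1}{2d}.\tag{1.2}$$
The approximate functional equation supplies $\sigma^*=1-1/d$, which just fails when $d=3$.

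They verify (1.2) for products of two functions of degrees one and two. For cusp forms on $SL_3(\mathbb Z)$, power savings in the second moment are due to Pal [Pa] and to Dasgupta, Leung and Young [DLY]. The mean square of $E(y)$ for self-dual Hecke–Maass forms is studied by Yu [Yu]. These arguments use either a factorization or the $GL_3$ Voronoï formula with additive twists. Neither is available under I–III.

### 1.2. Statements of main results

Put $\delta(T)=\log\log T/\log T$ if III\* holds, and $\delta(T)=(\log T)^{-1/2}$ otherwise.

**Theorem 1.** *Suppose that $\mathcal L$ satisfies I–III and has degree $d\ge3$. Then*
$$\int_1^T|E(y)|^2dy=C_{\mathcal L}T^{2-1/d}+O\big(T^{3-4/d}\delta(T)^2\big).$$

**Corollary 1.** *Every $\mathcal L$ of degree three satisfying I–III has*
$$\int_1^T|E(y)|^2dy=C_{\mathcal L}T^{5/3}+O\Big(\frac{T^{5/3}}{\log T}\Big).$$
*Under III\* the error term is $O\big(T^{5/3}(\log\log T/\log T)^2\big)$.*

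The same method gives a mean square form of Soundararajan's weak subconvexity bound [So] in the $t$-aspect.

**Theorem 2.** *Under the hypotheses of Theorem 1,*
$$\int_{-T}^T|\mathcal L(\tfrac12+it)|^2dt\ll T^{d/2}\delta(T)^2.$$

The Euler product cannot be omitted.

**Theorem 3.** *For every integer $d\ge3$ there is a Dirichlet series with real coefficients $a(n)\ll_\varepsilon n^\varepsilon$ such that $\pi^{-ds/2}\Gamma(ds/2)\mathcal L(s)$ is entire of finite order and invariant under $s\mapsto1-s$, and such that*
$$\int_1^TE(y)^2dy\gg T^{3-4/d}\log^2T\qquad\text{for all large }T.$$

**Remark 1.** For $d=3$ this series meets every hypothesis of [CTZ, Theorem 1], except that the mean value bound in (1.2) is available only at the endpoint $\sigma^*=2/3$. So the strict inequality in (1.2) cannot be relaxed in their class. Theorem 3 also shows that the exponent in (1.1) is sharp.

**Remark 2.** We do not obtain a power saving. Where (1.2) is known, the error term of [CTZ] is smaller than ours. For $d>3$, Theorem 1 is only an upper bound, which improves (1.1). We do not prove that the factor $\delta(T)^2$ is optimal.

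### 1.3. A remark on the method

When $d=3$, the frequencies $t\approx X^{2/3}$ in the Mellin transform of $E(y)$ near $y=X$ could, a priori, contribute as much as the main term. To show that they do not, we divide $\mathcal L(s)$ by its reflection in a line just to the right of $\sigma=1$. The quotient has modulus one on that line. After a harmless symmetrization it satisfies the same functional equation as $\mathcal L$, and its Fourier transform can be bounded without losing powers of $\log X$.

Several ideas are borrowed:

- Combining multiplicativity with the functional equation to save a logarithm is due to Soundararajan [So].
- The quotient was suggested by Heath-Brown's use of Jensen's formula [HB].
- Lemma 6 adapts Halász's argument, as developed in [GHS].
- The separation of a sparse set of $t$ follows Matomäki and Radziwiłł [MR].
- Theorem 3 was motivated by the work of Kulikov, Nazarov and Sodin [KNS] on Fourier uniqueness for dense sequences.

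### 1.4. Organization of this paper

Section 2 contains preliminary lemmas. The main estimate is proved in Section 3 and combined with the functional equation in Section 4. Theorem 1 is proved in Section 5, and Theorems 2 and 3 in Section 6. Section 7 gives examples.

## 2. Some preliminary lemmas

Until the end of Section 6.1 we assume I–III and $d\ge3$. Let $U$ be large, and put
$$\ell=\log U,\qquad c=1+1/\ell,\qquad \delta=\delta(U),\qquad \varrho(k)=|\lambda(k)|^2\Lambda(k)/k .$$
The letter $C$ denotes constants depending only on $\mathcal L$. Both $C$ and the small number $\varepsilon>0$ may change from line to line.

**Lemma 1** (cf. [So, §3]). *Suppose that $|\nu(n)|\le|\lambda(n)|$ and $\sum b(n)n^{-s}=\exp\big(\sum\nu(n)\Lambda(n)/(n^s\log n)\big)$. Then, uniformly in $\nu$,*
$$\sum_n\big(|b(n)|+|b(n)|^2\big)n^{-\sigma}\ll(\sigma-1)^{-C}\qquad(1<\sigma\le3).$$

*Proof.* We have $b(n)\log n=\sum_{mk=n}b(m)\nu(k)\Lambda(k)$. Cauchy's inequality gives
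$$|b(n)|^2\log n\le\sum_{mk=n}|b(m)|^2|\lambda(k)|^2\Lambda(k).$$
By induction, $|b(n)|^2$ is at most the $n$-th coefficient of $\exp\big(\sum\varrho(k)k^{1-s}/\log k\big)$. By III and partial summation, this function is $\ll(\sigma-1)^{-C}$ at $s=\sigma$. The bound for $|b(n)|$ follows by Cauchy's inequality. ∎

For bounded $f$ and rapidly decreasing $\phi$, define
$$W_\phi f(t,u)=\frac1{2\pi}\int f(t+y)\phi(y)e^{iuy}dy,\qquad \check\phi(u)=\frac1{2\pi}\int\phi(y)e^{iuy}dy .$$
For $r>0$ we have
$$W_\phi(r^{-it})=r^{-it}\check\phi(u-\log r),\qquad W_\phi(r^{-it}f)(t,u)=r^{-it}W_\phi f(t,u-\log r).\tag{2.1}$$
We also have
$$W_{\phi_1\phi_2}(f_1f_2)(t,u)=\int W_{\phi_1}f_1(t,v)\,W_{\phi_2}f_2(t,u-v)\,dv.\tag{2.2}$$
Put $g_\tau(y)=e^{-\tau y^2}$ for $\tau>0$. A *window* is a fixed polynomial times a fixed $g_\tau$. Implied constants may depend on the window.

**Lemma 2.** (a) *Let $f(t)=\sum c_kk^{-it}$ be an absolutely convergent sum over prime powers, and let $\phi$ be a window. Then, uniformly in $t$,*
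$$\int|f(t+y)\phi(y)|^2dy\ll\sum_k\frac{k|c_k|^2}{\Lambda(k)}.$$

(b) *Let $\tau'>\tau$. If $\phi$ is holomorphic and $O\big(e^{-\tau'(\operatorname{Re}y)^2}\big)$ in $|\operatorname{Im}y|\le\theta$, then*
$$|W_\phi f(t,u)|\ll\int|W_{g_\tau}f(t,w)|e^{-\theta|u-w|}dw .$$
*Here $\phi$ may depend on $t$ and $U$, provided that its bound is uniform.*

*Proof.* (a) Chebyshev's estimate gives $\sum\Lambda(k)k^{-1}|\check\phi(u-\log k)|\ll1$. Hence, by (2.1) and Cauchy's inequality,
$$|W_\phi f(t,u)|^2\ll\sum_k\frac{k|c_k|^2}{\Lambda(k)}|\check\phi(u-\log k)|.$$
Integrate over $u$ and apply Plancherel's theorem.

(b) A contour shift shows that the Fourier transform of $\phi/g_\tau$ is $O(e^{-\theta|v|})$. Now apply (2.2) with $f_2=1$. ∎

By the *$j$-th block* we mean the interval $[e^j,e^{j+1})$. Points are *well spaced* if their mutual distances are at least $1$.

**Lemma 3.** *Let $D(t)=\sum c_nn^{-it}$ be supported on the $j$-th block.*

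(a) *If $e^{j+1}\ge U^{6/5}$ and $c_n$ is supported on prime powers, then*
$$\int_{-2U}^{2U}|D(t)|^2dt\ll\sum_n\frac{n|c_n|^2}{\Lambda(n)}.$$

(b) *Let $\ell^{9/10}-1\le j\le\ell^3$. Let $f=1$ or $f=\Lambda$, and suppose that $c_n=0$ whenever $f(n)=0$. For well spaced $t_1,\dots,t_R\in[-3U,3U]$,*
$$\sum_r|D(t_r)|^2\ll\big(1+Re^{-\ell^{1/10}}\big)\sum_n\frac{n|c_n|^2}{f(n)}.$$

*Proof.* (a) By Gallagher's lemma [Ga], the integral is
$$\ll U^2\int_0^\infty\Big|\sum_{x<n\le xe^{1/U}}c_n\Big|^2\frac{dx}x.$$
For $x\gg U^{6/5}$, the Brun–Titchmarsh inequality gives $\sum_{x<n\le xe^{1/U}}\Lambda(n)/n\ll1/U$. Cauchy's inequality finishes the proof.

(b) This is essentially [MR, Lemma 11]. By duality it suffices to show that, for $|\xi|\le6U$,
$$\sum_n\frac{f(n)}{n^{1+i\xi}}e^{-(j-\log n)^2/2}\ll e^{-\xi^2/2}+e^{-\ell^{1/10}}.$$
The sum equals
$$\frac1{i\sqrt{2\pi}}\int_{(1/j)}Z(1+i\xi+z)e^{jz+z^2/2}dz,$$
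where $Z=\zeta$ or $Z=-\zeta'/\zeta$. Truncate at $|\operatorname{Im}z|=7U$ and move to $\operatorname{Re}z=-\ell^{-3/4}$. This line lies inside the Vinogradov–Korobov zero-free region, and $Z\ll\ell^2$ on it. The pole gives the first term. The remainder is $\ll\ell^2\exp(-j\ell^{-3/4})+e^{-U}$. ∎

**Lemma 4.** *Let $D_1,D_2$ be supported on blocks with indices $j_1,j_2\le\ell^3$, where $j_1+j_2\ge1.39\ell$. Suppose that each satisfies $\sum n|c_n|^2\ll\ell^C$. Fix $K>0$, and let $\mathcal G$ be the set of $|t|\le3U$ at which $|D_1(t)|,|D_2(t)|\le\ell^{-K}$. Then*
$$\int_{\mathcal G}|D_1D_2|^2dt\ll\ell^{C-2K},$$
*with $C$ independent of $K$.*

*Proof.* Put $M_i=e^{j_i}$, and suppose that $|D_i|\ge V_i$ at $R$ well spaced points. The discrete mean value theorem and Huxley's large values theorem [IK, Theorem 9.4 and Corollary 9.9] give
$$R\ll\ell^C\big(V_i^{-2}+UM_i^{-1}V_i^{-2}\big),\qquad R\ll\ell^C\big(V_i^{-2}+UM_i^{-2}V_i^{-6}\big).$$
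Together these imply $R\ll\ell^C\big(V_i^{-2}+UM_i^{-3/2}V_i^{-4}\big)$.

If the first term dominates for some $i$, use that bound. Otherwise take the geometric mean of the bounds for $i=1,2$. In either case
$$RV_1^2V_2^2\ll\ell^C\big(V_1^2+V_2^2+U(M_1M_2)^{-3/4}\big).$$
The last term in the bracket is at most $U^{-0.04}$. Sum over dyadic $V_i\in[1/U,\ell^{-K}]$. Points where some $|D_i|\le2/U$ contribute $O(1/U)$. ∎

## 3. A mean value estimate for a quotient of $L$-functions

Define
$$H(s)=\frac{\mathcal L(s)}{\overline{\mathcal L}(2c-s)\,\mathcal L(s+2c-1)},\qquad h(t)=H(c+it).$$
Write $h=AB$, where
$$A(t)=\frac{\mathcal L(c+it)}{\mathcal L(3c-1+it)},\qquad B(t)=\frac1{\overline{\mathcal L(c+it)}}.$$
Lemma 1 applies to both factors. Thus $A(t)=\sum b(n)n^{-c-it}$ with $\sum(|b(n)|+|b(n)|^2)n^{-c}\ll\ell^C$. Likewise $B(t)$ is a series in $n^{it}$, and the absolute values of its coefficients have sum $O(\ell^C)$.

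We also have $h=e^{\Omega}$, where
$$\Omega(t)=\sum_k\frac{\lambda(k)\Lambda(k)(1-k^{1-2c})}{k^{c+it}\log k}-\sum_k\frac{\overline{\lambda(k)}\Lambda(k)}{k^{c-it}\log k}.$$
The essential point is that $\operatorname{Re}\Omega=-\log|\mathcal L(3c-1+it)|=O(1)$. In particular $|h|\asymp1$. Differentiation gives $h'=-iph$, where
$$p(t)=\sum_k\frac{\lambda(k)\Lambda(k)(1-k^{1-2c})}{k^{c+it}}+\sum_k\frac{\overline{\lambda(k)}\Lambda(k)}{k^{c-it}}.$$

Let $N_\phi(u)$ be the norm of $W_\phi h(\cdot,u)$ in $L^2[-2U,2U]$.

**Proposition 1.** *For every window $\phi$,*
$$N_\phi(u)\ll\ell^C\big(1+U^{1/2}e^{-u/2}\big)\qquad(u\in\mathbb R),\tag{3.1}$$
$$N_\phi(u)\ll\delta\qquad(u\ge1.45\ell).\tag{3.2}$$

### 3.1. Two lemmas

**Lemma 5.** *For every window $\phi$, uniformly in $t$ and $R\ge1$,*
$$\int_{R\le|w|\le2R}|W_\phi h(t,w)|^2dw\ll\frac1R .$$

*Proof.* Put $\xi=1/R$. Since $\operatorname{Re}\Omega$ is bounded, $|h(t+\xi)-h(t)|\ll|\Omega(t+\xi)-\Omega(t)|$. Lemma 2(a) and III therefore give
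$$\int|h(t+y+\xi)-h(t+y)|^2|\phi(y)|^2dy\ll\sum_k\varrho(k)\min\Big(\xi,\frac1{\log k}\Big)^2\ll\xi .$$
So the function $y\mapsto h(t+y)\phi(y)$ differs from its translate by $\xi$ by $O(\xi^{1/2})$ in $L^2$. Plancherel's theorem yields
$$\int|W_\phi h(t,w)|^2|e^{iw\xi}-1|^2dw\ll\xi,$$
and $|e^{iw\xi}-1|\gg1$ for $R\le|w|\le2R$. ∎

Put $Y=\exp(\ell^{9/10})$. Write $p=p_0+p_1+p_2$, where the three parts contain the terms with $k\le Y$, with $Y<k\le U^{6/5}$, and with $k>U^{6/5}$.

**Lemma 6.** *Let $\phi$ be a window. Suppose that either*

- *$p_*=p_2$ and $\mathcal S=[-2U,2U]$; or*
- *$p_*=p_1$ and $\mathcal S\subset[-2U,2U]$ is covered by $\ell^{O(1)}$ unit intervals.*

*Then $\|W_\phi(p_*h)(\cdot,u)\|_{L^2(\mathcal S)}\ll\ell\delta$ for all real $u$.*

*Proof.* Write $\phi=\phi_1\phi_2$ as a product of windows. Expand $W_{\phi_1}p_*$ by (2.1) and split it into blocks. Apply Cauchy's inequality with the weights $e^{||v|-j|}$, and then Lemma 3(a), or Lemma 3(b) with $f=\Lambda$, to each block. This gives
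$$\int_{\mathcal S}|W_{\phi_1}p_*(t,v)|^2dt\ll\rho(v):=\sum_k\varrho(k)k^{-2/\ell}e^{-||v|-\log k|}.$$

By (2.2), Lemma 5 and the bound $W_{\phi_2}h\ll1$,
$$|W_\phi(p_*h)(t,u)|\ll\sum_{R=1,2,4,\dots}R^{-1/2}\Big(\int_{|v-u|\le2R}|W_{\phi_1}p_*(t,v)|^2dv\Big)^{1/2}.$$
By Minkowski's inequality, the required norm is therefore
$$\ll\sum_{R=1,2,4,\dots}\Big(\frac1R\int_{|v-u|\le2R}\rho(v)dv\Big)^{1/2}.$$
Condition III gives $\int_{\mathbb R}\rho\ll\ell$, so this sum is $O(\ell^{1/2})$. Under III\* we also have $\rho\ll1$, and then the sum is $O(\log\ell)$. ∎

### 3.2. Proof of Proposition 1

We use the Montgomery–Vaughan mean value theorem
$$\int_{-2U}^{2U}\Big|\sum c_nn^{-it}\Big|^2dt\ll\sum(U+n)|c_n|^2 .$$
Since $n^{-1}|\check\phi(u-\log n)|^2\ll e^{-u}$, it gives (3.1) with $A$ in place of $h$. By (2.1), multiplication by $B$ only increases $u$ and costs a factor $\ell^C$. This proves (3.1).

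Now let $u\ge1.4\ell$. We first show that
$$\|W_\phi(p_1h)(\cdot,u)\|_{L^2[-2U,2U]}\ll\ell\delta.\tag{3.3}$$
Split the two sums in $p_1$ into blocks $P_i^\pm$, and split $A$ into blocks $A_j$. Then $p_1h=\sum P_i^\pm A_jB$, and $i\le1.2\ell$ throughout.

Two kinds of terms are negligible.

- The terms with $j>\ell^3$ total $O(\ell^Ce^{-\ell^2/2})$, by Lemma 1.
- The product $P_i^\pm A_jB$ involves only $r^{-it}$ with $\log r\le i+j+2$. By (2.1) and the Gaussian decay of $\check\phi$, the terms with $i+j<1.39\ell$ contribute $O(1/U)$ to $W_\phi(p_1h)(t,u)$.

There remain $O(\ell^4)$ terms, and in all of them $0.19\ell\le j\le\ell^3$.

Fix a large $K$. Let $\mathcal E$ be the set of $|t|\le3U$ at which one of the remaining $P_i^\pm$ or $A_j$ exceeds $\ell^{-K}$ in modulus. If a given one of them does so at $R$ well spaced points, then Lemma 3(b) with $f=1$ gives
$$R\ell^{-2K}\ll\ell^C\big(1+Re^{-\ell^{1/10}}\big).$$
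Hence $R\ll\ell^{C+2K}$. It follows that
$$\mathcal S=\{|t|\le2U:\operatorname{dist}(t,\mathcal E)\le\ell\}$$
is covered by $\ell^{O(1)}$ unit intervals. Lemma 6 gives the bound (3.3) on $\mathcal S$.

For $t\in[-2U,2U]\setminus\mathcal S$, use
$$|W_\phi(P_i^\pm A_jB)(t,u)|\ll\ell^C\int_{-\ell}^{\ell}|(P_i^\pm A_j)(t+y)||\phi(y)|dy+U^{-1}.$$
Here $t+y\notin\mathcal E$. By Lemma 4, the $L^2$ norm of the right side over these $t$ is $O(\ell^{C-K})$. Summing over $i,j$ and taking $K$ large proves (3.3).

Next, integration by parts and $h'=-iph$ give
$$uW_\phi h=W_\phi(ph)+iW_{\phi'}h.$$
We treat $p_1$ by (3.3), $p_2$ by Lemma 6, and $p_0$ by (2.1). For $p_0$ we use $\sum_{k\le Y}|\lambda(k)|\Lambda(k)/k\ll\ell^{9/10}$, which follows from III and Cauchy's inequality. Thus for $u\ge1.4\ell$,
$$N_\phi(u)\ll\delta+\ell^{-1/10}\sup_{u'\ge u-\ell^{9/10}}N_\phi(u')+\ell^{-1}N_{\phi'}(u).$$
The derivative of a window is again a window. Starting from (3.1), induction on $n$ therefore gives
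$$N_\phi(u)\ll_n\delta+\ell^{C-n/10}\qquad\big(u\ge1.4\ell+n\ell^{9/10}\big)$$
for every window. A large fixed $n$ yields (3.2). ∎

## 4. The use of the functional equation

From now on $\|\cdot\|$ denotes the $L^2$ norm over $U\le|t|\le2U$. Put
$$u_0=\frac{d\ell}2,\qquad \eta=\frac1{2d},\qquad m(v)=\min\big(e^{-\eta v},e^{-4v/5}\big),\qquad l(t)=\mathcal L(c+it).$$

**Proposition 2.** *For fixed $\tau>0$ and all real $u$,*
$$\|W_{g_\tau}l(\cdot,u)\|\ll\delta\,m(u-u_0)+\ell^CU^{1/2}e^{-u/2}+e^{-U/2}.\tag{4.1}$$

*Proof.* Since $u_0\ge1.5\ell$, Proposition 1 gives, for every window $\phi$ and all real $w$,
$$\|W_\phi h(\cdot,w)\|\ll\delta e^{\eta|w-u_0|}+\ell^CU^{1/2}e^{-w/2}.\tag{4.2}$$
We shall improve this to the right of $u_0$.

In the strip $1-c\le\sigma\le c$, the function $H$ has polynomial growth by the Phragmén–Lindelöf principle, and its only poles are those of $\mathcal L$. Its denominator is unchanged under $F(s)\mapsto\overline{F(1-\bar s)}$. Hence
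$$H(1-c+it)=\chi(1-c+it)\overline{h(t)}.\tag{4.3}$$

By II there is $\theta\in(\frac12,1)$ such that $\chi$ is holomorphic for $\sigma\le\theta$. Stirling's formula gives $\chi(s)\ll(1+|t|)^{d(1/2-\sigma)}$ for $-2\le\sigma\le\theta$. So for $U\le|t|\le2U$, the function
$$\kappa_t(y)=e^{-(2c-1)u_0+2iu_0y}\chi(1-c+it+iy)\tag{4.4}$$
is holomorphic and $O\big((1+|y|)^C\big)$ in $|\operatorname{Im}y|\le\theta$.

Let $u\ge u_0$ and $z=s-c-it$. In
$$W_{g_\tau}h(t,u)=\frac1{2\pi i}\int_{(c)}H(s)e^{\tau z^2+uz}ds$$
move the line to $\sigma=1-c$. The poles lie on $\sigma=1$ at bounded height. Estimating on circles of radius $1/(2\ell)$ shows that they contribute $O(e^{-U})$, uniformly in $u\ge u_0$. By (4.3), the new integral equals
$$e^{-(2c-1)(u-u_0)}W_{\phi_t}\bar h(t,u-2u_0),\qquad \phi_t(y)=\kappa_t(y)e^{\tau(1-2c+iy)^2}.$$
For real $\phi$ we have $|W_\phi\bar h(t,w)|=|W_\phi h(t,-w)|$. Thus Lemma 2(b) gives
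$$|W_{g_\tau}h(t,u)|\ll e^{-(u-u_0)}\int|W_{g_{\tau/2}}h(t,w)|e^{-\theta|2u_0-u-w|}dw+e^{-U}.$$
Insert (4.2), noting that $\theta>1/2$ and $1-\eta>4/5$. We obtain
$$\|W_{g_\tau}h(\cdot,u)\|\ll\delta\,m(u-u_0)+\ell^CU^{1/2}e^{-u/2}+U^{1/2}e^{-U}.\tag{4.5}$$
By (4.2), this also holds for $u\le u_0$.

Finally, $l(t)=h(t)\overline{\mathcal L(c+it)}\mathcal L(3c-1+it)$. By (2.1),
$$\|W_{g_\tau}l(\cdot,u)\|\le\sum_{n,k}\frac{|a(n)a(k)|}{n^ck^2}\,\|W_{g_\tau}h(\cdot,u+\log n-\log k)\|.$$
Since $m(v+\log n-\log k)\le m(v)n^{-\eta}k^{4/5}$, the bound (4.1) follows from (4.5) and Lemma 1. ∎

## 5. The proof of Theorem 1

Let $X$ be large, and put
$$u=\log X,\qquad Z=\log^2X,\qquad \kappa=\frac1{10d^2},\qquad t_0=X^{1/(2d)},\qquad t_1=X^{1/d+\kappa}.$$
Let $\psi$ be a real smooth function supported in $[-1,1]$, with $\psi^{(j)}\ll_jZ^j$ for $j\ge0$. Put $\tilde\psi(z)=\int\psi(v)e^{zv}dv$ and $f(v)=e^{-v/2}E(e^v)$. Mellin inversion and the residue theorem give
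$$F_\psi(t):=\int f(v)\psi(v-u)e^{-itv}dv=\frac1{2\pi i}\int_{(-\varepsilon)}\frac{\mathcal L(s)}sX^z\tilde\psi(z)\,ds,\tag{5.1}$$
where $z=s-\frac12-it$. The same formula holds with $\gamma(v)=e^{-v^2/4}$ in place of $\psi$. By Plancherel's theorem,
$$\int|E(y)|^2\psi^2\Big(\log\frac yX\Big)\frac{dy}{y^2}=\frac1{2\pi}\int|F_\psi(t)|^2dt.\tag{5.2}$$

### 5.1. Evaluation of the integral over $|t|\le t_1$

On the line of integration, $\tilde\psi(z)\ll_j(Z/(1+|z|))^j$. By II, $F_\psi(t)\ll X^{-1/2+\varepsilon}(1+|t|)^{d/2-1}$ for $|t|\le t_0$. This range therefore contributes $O(X^{-2/d+\varepsilon})$ to $\int|F_\psi|^2$.

Let $t_0\le|t|\le t_1$, and put $\mathfrak q(t)=q(|t|/2\pi)^d$. The part $|z|>X^\varepsilon$ of (5.1) is negligible. On the rest, Stirling's formula gives
$$\frac{\chi(s)}s=\frac{\chi(\frac12+it)}{it}\,\mathfrak q(t)^{-z}\Big(1+O\Big(\frac{1+|z|^2}{|t|}\Big)\Big).$$
Expand $\overline{\mathcal L}(1-s)$ as a Dirichlet series and invert the transform $\tilde\psi$. This gives
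$$F_\psi(t)=\frac{\chi(\frac12+it)}{it}D(t)+O\big(X^{-1/2+\varepsilon}|t|^{d/2-2}\big),\tag{5.3}$$
where
$$D(t)=\sum_n\frac{\overline{a(n)}}{n^{1/2-it}}\,\psi\Big(\log\frac{\mathfrak q(t)}{nX}\Big).$$
The square of the error term in (5.3) has integral $O(X^{-2/d})$. Also $|\chi(\frac12+it)|=1$.

The sum $D(t)$ vanishes unless $|t|\gg X^{1/d}$, and it involves only $n\ll N:=X^{d\kappa}$. Expand $\int_{|t|\le t_1}|D(t)|^2t^{-2}dt$. For $m\ne n$ we have $|\log(m/n)|\gg1/N$. One integration by parts and Lemma 1 show that the off-diagonal terms total $O(N^2X^{-2/d+\varepsilon})$.

On the diagonal, substitute $\mathfrak q(t)=nXe^v$. Removing the restriction $|t|\le t_1$ affects only terms with $n\gg N$, and costs $O(X^{-1/d-\kappa+\varepsilon})$. We conclude that
$$\int_{|t|\le t_1}|F_\psi|^2dt=\frac{q^{1/d}}{\pi d}\sum_{n=1}^\infty\frac{|a(n)|^2}{n^{1+1/d}}\,X^{-1/d}\int\psi^2(v)e^{-v/d}dv+O\big(X^{-1/d-\kappa/2}\big).\tag{5.4}$$

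### 5.2. Upper bound for the integral over $|t|>t_1$

We first consider $F_\gamma$, for which $\tilde\gamma(z)=2\sqrt\pi e^{z^2}$. Let $U\ge t_1/2$ and $U\le|t|\le2U$. Moving the line in (5.1) to $\sigma=c$ gives
$$F_\gamma(t)=2\sqrt\pi\,X^{c-1/2}U^{-1}W_{\phi_t}l(t,u)+O(e^{-U}),\qquad \phi_t(y)=\frac{Ue^{(c-1/2+iy)^2}}{c+it+iy}.$$
Here $X^{c-1}\le e^d$. Lemma 2(b) applies to $\phi_t$ with $\theta=9/10$ and $\tau=1/2$. Since $9/10>4/5$, Proposition 2 gives
$$\|F_\gamma\|^2\ll XU^{-2}\delta(U)^2m(u-u_0)^2+U^{-1}(\log U)^C.$$

Put $V=X^{2/d}$, so that $e^{u-u_0}=(V/U)^{d/2}$. Since $d\ge3$,
$$U^{-2}m(u-u_0)^2\le V^{-2}\min\big((U/V)^{-3/2},(U/V)^{2/5}\big).$$
Also $\delta(U)\ll\delta(X)$. Summing over dyadic $U$, and using $1-4/d\ge-1/d$, we get
$$\int_{|t|>t_1/2}|F_\gamma(t)|^2dt\ll X^{1-4/d}\delta(X)^2.\tag{5.5}$$

To pass to $\psi$, write $f(v)\gamma(v-u)=f_1+f_2$, where $\hat f_1$ is the restriction of $F_\gamma$ to $|t|\le t_1/2$. Put $k(v)=(\psi/\gamma)(v-u)$. Then $F_\psi=\widehat{kf_1}+\widehat{kf_2}$.

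Since $k$ is bounded, (5.5) bounds $\int|\widehat{kf_2}|^2$. Since $F_\gamma\ll X$ trivially, we have $\widehat{kf_1}(t)\ll_jXt_1(Z/|t|)^j$ for $|t|>t_1$, which is negligible. Hence
$$\int_{|t|>t_1}|F_\psi(t)|^2dt\ll X^{1-4/d}\delta(X)^2.\tag{5.6}$$

### 5.3. Completion of the proof

Choose admissible functions $\psi_\pm$ with $\psi_-^2\le\mathbf 1_{[0,\log2]}\le\psi_+^2\le1$, which agree outside a set of measure $O(1/Z)$. Take $\psi(v)=e^v\psi_\pm(v)$. Then (5.2), (5.4) and (5.6) give
$$\int|E(y)|^2\psi_\pm^2\Big(\log\frac yX\Big)dy=\Big(2-\frac1d\Big)C_{\mathcal L}\int y^{1-1/d}\psi_\pm^2\Big(\log\frac yX\Big)dy+O\big(X^{3-4/d}\delta(X)^2\big).$$
Since $X^{2-1/d}/Z\ll X^{3-4/d}\delta(X)^2$, it follows that
$$\int_X^{2X}|E(y)|^2dy=C_{\mathcal L}\big((2X)^{2-1/d}-X^{2-1/d}\big)+O\big(X^{3-4/d}\delta(X)^2\big).$$
Summing over $X=T/2,T/4,\dots$ proves Theorem 1. Corollary 1 is the case $d=3$. ∎

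## 6. Proofs of Theorem 2 and Theorem 3

### 6.1. Proof of Theorem 2

Let $s_0=\frac12+it$ with $U\le|t|\le2U$, and put $z=s-s_0$. We have $|\mathcal L(s_0)|\asymp|H(s_0)|$, and
$$H(s_0)=\frac1{2\pi i}\Big(\int_{(c)}-\int_{(1-c)}\Big)H(s)e^{z^2+u_0z}\frac{ds}z+O(e^{-U}).$$
On the left line use (4.3) and (4.4). Then apply Lemma 2(b) with $\theta=0.45$ to both integrals. This gives
$$|\mathcal L(s_0)|\ll U^{d/4}\int|W_{g_{1/2}}h(t,w)|e^{-0.45|w-u_0|}dw+e^{-U}.$$

By (3.2), the part $w\ge1.45\ell$ of the integral has norm $O(\delta)$. For smaller $w$, (3.1) and the bound $|h|\ll1$ give
$$\|W_{g_{1/2}}h(\cdot,w)\|\ll\ell^C\big(1+U^{1/2}e^{-2w/5}\big).$$
Since $u_0\ge1.5\ell$, this part has norm $O(\ell^CU^{-0.02})$. Therefore $\|\mathcal L(\frac12+i\,\cdot)\|^2\ll U^{d/2}\delta(U)^2$. Summing over dyadic $U$ proves the theorem. ∎

### 6.2. A sampling operator

Fix an integer $d\ge3$ and put $e(x)=e^{2\pi ix}$. We identify a function $G$ on $[0,\infty)$ with the radial function $G(|x|)$ on $\mathbb R^d$. We use the Fourier transform with kernel $e(-x\cdot\xi)$, which is an involution on radial distributions.

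Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$, and let $v_d$ be the volume of the unit ball. Then
$$G=v_d\int_0^\infty G(y^{1/d})\,\sigma_{y^{1/d}}\,dy.$$
For continuous $G$ of polynomial growth, define
$$\mu_G=v_d\sum_{n\ge1}G(n^{1/d})\,\sigma_{n^{1/d}},\qquad \mathcal KG=(\mu_G-G)^\wedge .$$

**Lemma 7.** *Let $0\le\theta,\gamma\le1$ and $M\ge2$, and suppose that $(d-1-\gamma)M>d+1+M'$. If $G\in C^M[0,\infty)$ and $|G^{(j)}(r)|\le(1+r)^{\theta+\gamma j}$ for $j\le M$, then $\mathcal KG\in C^{M'}[0,\infty)$ and*
$$(\mathcal KG)^{(j)}(\xi)\ll(1+\xi)^{(\theta+j)/2}\qquad(j\le M').$$

*Proof.* We have $\hat\sigma_r(\xi)=J(r\xi)$, where $J(x)=\int e(-x\omega_1)\,d\sigma_1(\omega)$. The classical bounds for Bessel functions give $J^{(j)}(x)\ll(1+|x|)^{-(d-1)/2}$.

Let $R\ge1$. Consider $R^{d-1}/2\le\xi\le R^{d-1}$, or $0\le\xi\le1$ if $R=1$. By a smooth partition of unity, split $\mu_G-G$ into a piece supported on $r\le2R$ and pieces supported on $\rho\le r\le4\rho$, where $\rho=R,2R,4R,\dots$.

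Estimated trivially, the first piece contributes to the $j$-th derivative at most
$$\ll R^{\theta+j+d}\,(R\cdot R^{d-1})^{-(d-1)/2}\le R^{\theta+j}\ll(1+\xi)^{(\theta+j)/2}.$$
Both of the last two inequalities use $d\ge3$.

To each other piece apply Poisson summation in $y=r^d$. The zero frequency cancels against $G$. What remains is a bounded average over $\omega$ of
$$\sum_{k\ne0}\int w(r/\rho)G(r)r^{j+d-1}e(kr^d-r\xi\omega_1)\,dr,$$
where $w$ is a fixed smooth cutoff. The derivative of the phase is $\asymp|k|\rho^{d-1}$ in modulus. After $M$ integrations by parts, the sum is $O\big(\rho^{\theta+j+d-(d-1-\gamma)M}\big)$. These bounds sum to $O(1)$ over $\rho$. ∎

Let $\mathcal B$ be the Banach space of real $G\in C^{11}[0,\infty)$ for which
$$\max_{j\le11}\ \sup_r|G^{(j)}(r)|(1+r)^{-1-j/2}<\infty.$$
Apply Lemma 7 with $(\theta,\gamma,M,M')=(1,\frac12,11,12)$. The operator $\mathcal K$ gains one derivative and a factor $(1+r)^{-1/2}$. By the Arzelà–Ascoli theorem it is compact on $\mathcal B$. Hence $(I-\mathcal K)\mathcal B$ has finite codimension in $\mathcal B$.

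### 6.3. Proof of Theorem 3

For $0\le\varphi\le1$, put $z=ie^{-i\varphi}$ and $e_\varphi(r)=\operatorname{Re}\big(z^{d/4}e^{-\pi zr^2}\big)$. Since $1/z=\bar z$, each $e_\varphi$ is its own Fourier transform. In particular this holds for $e_0(r)=\cos(\pi r^2-\pi d/8)$.

For $k\ge1$ define
$$G_k(r)=\int_0^1\big(e_0(r)-e_\varphi(r)\big)\Big(\log\frac1\varphi\Big)^{k-1}\frac{d\varphi}\varphi .$$
We have
$$(e_0-e_\varphi)^{(j)}(r)\ll(1+r)^j\min\big(1,\varphi(1+r)^2\big),\qquad |e_\varphi(r)|\le e^{-2\varphi r^2}.$$
Splitting the integral at $\varphi=(1+r)^{-2}$ shows that $\hat G_k=G_k$, that $G_k^{(j)}(r)\ll(1+r)^{j+\varepsilon}$, and that
$$G_k(r)=k^{-1}(2\log r)^ke_0(r)+O\big((\log r)^{k-1}\big)\qquad(r\ge2).\tag{6.1}$$
Lemma 7 with $\gamma=1$ and large $M$ gives $(\mathcal KG_k)^{(j)}(r)\ll(1+r)^{\varepsilon+j/2}$. In particular $\mathcal KG_k\in\mathcal B$.

By finite codimension, some nontrivial real linear combination $G_*$ of the $G_k$ satisfies $\mathcal KG_*=(I-\mathcal K)G_\sharp$ with $G_\sharp\in\mathcal B$. Apply Lemma 7 repeatedly to $G_\sharp=\mathcal KG_*+\mathcal KG_\sharp$. Each application halves $\theta$, so
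$$G_\sharp^{(j)}(r)\ll(1+r)^{\varepsilon+j/2}\qquad(j\le11).\tag{6.2}$$

Put $G=G_*+G_\sharp$ and $\nu=\mu_G-G$. Then $G=G_*+\hat\nu$. Hence $\mu_G=G_*+\hat\nu+\nu$ is its own Fourier transform.

Define $a(n)=G(n^{1/d})$, which is real and $O(n^\varepsilon)$. Testing $\mu_G$ against Gaussians shows that $\Theta(x)=\sum a(n)e^{-\pi xn^{2/d}}$ satisfies $\Theta(x)=x^{-d/2}\Theta(1/x)$. Therefore
$$\pi^{-ds/2}\Gamma(ds/2)\mathcal L(s)=\int_0^\infty\Theta(x)x^{ds/2}\frac{dx}x$$
is entire of finite order and invariant under $s\mapsto1-s$. Moreover $\mathcal L(0)=0$, so $E(y)=\sum_{n\le y}a(n)$.

By (6.1) and (6.2), there are $k\ge1$ and $x_0\ne0$ such that, for $n\ge2$,
$$a(n)=x_0(\log n)^ke_0(n^{1/d})+O\big((\log n)^{k-1}\big)+b(n),$$
where $b(y)\ll y^\varepsilon$ and $b'(y)\ll y^{-1+3/(2d)+\varepsilon}$.

Fix a nonzero smooth $w\ge0$ supported in $[1,2]$, and put $\Phi(y)=w(y/X)e_0(y^{1/d})$. By the Kusmin–Landau inequality, the sums of $e(n^{2/d}/2)$ and of $e(n^{2/d})$ over subintervals of $[X,2X]$ are $O(X^{1-2/d})$. Partial summation then gives
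$$\sum b(n)\Phi(n)\ll X^{1-1/(2d)+\varepsilon},\qquad \sum(\log n)^ke_0(n^{1/d})\Phi(n)\gg X\log^kX.$$
Consequently, for large $X$,
$$X\log^kX\ll\Big|\sum a(n)\Phi(n)\Big|=\Big|\int E(y)\Phi'(y)dy\Big|\ll X^{2/d-1/2}\Big(\int_X^{2X}E(y)^2dy\Big)^{1/2}.$$
Taking $X=T/2$ proves Theorem 3. ∎

## 7. Some applications of the main results

**Example 1: automorphic $L$-functions.** Let $\mathcal L(s)=\prod L(s,\pi_i)$, where the $\pi_i$ are unitary cuspidal representations of $GL_{m_i}(\mathbb A_{\mathbb Q})$ and $\sum m_i=3$. Conditions I and II follow from the work of Godement and Jacquet and the Jacquet–Shalika bound at infinity. Condition III\* follows from Rankin–Selberg theory; see [So, §1, Example 3]. Hence
$$\int_1^T|E(y)|^2dy=C_{\mathcal L}T^{5/3}+O\Big(T^{5/3}\Big(\frac{\log\log T}{\log T}\Big)^2\Big).\tag{7.1}$$
There is no restriction on the conductor, the central character or the archimedean type. Neither self-duality nor the Ramanujan conjecture is required.

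**Example 2: polynomial Euler products.** Suppose that $\mathcal L$ has degree three, satisfies I and II, and has an Euler product $\prod_p\prod_{j\le m}(1-\alpha_j(p)p^{-s})^{-1}$ with $|\alpha_j(p)|\le1$. Then $|\lambda(n)|\le m$, so III\* and (7.1) hold. No information about twists of $\mathcal L$ is needed.

**Example 3: the Selberg class.** Let $\mathcal L$ be a function of degree three in the Selberg class, with Euler factors $\exp\big(\sum_kb(p^k)p^{-ks}\big)$. Suppose that
$$\sum_{\sqrt x<p\le x}\frac{|a(p)|^2}p\ll1.$$
This is a weak form of Selberg's conjecture $\sum_{p\le x}|a(p)|^2/p=n_{\mathcal L}\log\log x+O(1)$. It gives the bound in III for the primes.

For large $p$, the Ramanujan axiom gives $\big|\sum_{k\ge1}a(p^k)z^k\big|\le\frac12$ on $|z|\le p^{-1/8}$. Cauchy's estimate then yields $|b(p^k)|\le p^{k/8}$. For the finitely many other primes, the Euler product axiom gives $b(p^k)\ll p^{k\vartheta}$ with $\vartheta<1/2$. Since $\lambda(p^k)=kb(p^k)$, the higher prime powers contribute $O(1)$ to the sum in III. Corollary 1 therefore gives
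$$\int_1^T|E(y)|^2dy=C_{\mathcal L}T^{5/3}+O\big(T^{5/3}/\log T\big).$$
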